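\documentclass[10pt,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\onecolumn
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Feedback Capacity of Gaussian Multiple-Access Channels:\\ The Largest Gain and the Many-User Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much feedback can add to the capacity of a Gaussian channel is a question that has been studied since the 1960s. We answer it exactly for multiple-access channels with any number of senders, any number of antennas and an arbitrary noise covariance. Our main result is an explicit function of the capacity without feedback that bounds the feedback sum capacity and is the best possible, at every rate and for every number of senders. The factor-of-two, half-bit and $\frac12\log(K+1)$ bounds are its two asymptotes. The same converse yields exact capacities. For many senders that share a MIMO channel, we show that the feedback sum capacity is given by water-filling of amplitudes rather than powers. This holds for white noise with any feedback delay, and for every continuous positive definite noise spectrum in the limit of long delay. For a fixed number of senders, we find the sum capacity of a family of channels with ARMA noise. The converse rests on one inequality between mutual informations and variances, in which the predictable part of the noise is treated as an additional sender.
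\end{abstract}

\section{Introduction}
Let $K$ senders share the multiple-input multiple-output (MIMO) Gaussian channel
\begin{align}\label{eq:channel}
\vy_i=\sum_{k=1}^K\Lambda_k\vx_{k,i}+\vz_i,
\end{align}
where $\vx_{k,i}$ is the input of sender $k$, the noise $\vz_i$ is a colored Gaussian process, and the output $\vy_i\in\mathbb{R}^p$ is fed back to all senders. For $K=1$ and state-space noise, Sabag, Kostina and Hassibi \cite{SKH} expressed the feedback capacity as a finite-dimensional convex program. Their formula leaves two questions open. One is what happens when the transmit antennas belong to different senders. The other is how far, over all channels, the feedback capacity $C_{fb}$ can exceed the capacity $C$ without feedback.

The second question has a long history. With rates measured per receive antenna, the classical answers for the sum capacity are
\begin{align}\label{eq:classical}
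C_{fb}\le 2C,\qquad C_{fb}\le C+\tfrac12\log(K+1).
\end{align}
For $K=1$ the first bound is due to Pinsker and Ebert \cite{Ebert} and the second to Cover and Pombra \cite{CP}. Thomas \cite{Thomas} proved the first for $K$ senders and white noise. Pombra and Cover \cite{PC} proved both for colored noise, and Ordentlich \cite{Ordentlich} extended the first to the capacity region. Refinements for $K=1$ appear in \cite{Dembo,ChenYanagi}, and Ihara \cite{Ihara} showed that the constant $2$ cannot be lowered. Cover \cite{Cover} conjectured that feedback is never worth more than doubling the power, which Kim \cite{Kim2P} disproved.

Our main result replaces \eqref{eq:classical} by the exact answer:
\begin{align}\label{eq:intro}
e^{2C_{fb}}-1\le\left(1+\frac{K(1-e^{-2C_{fb}/K})}{1-e^{-2C_{fb}}}\right)\left(e^{2C}-1\right).
\end{align}
Scalar channels with stationary noise come arbitrarily close to equality, for every $K$ and every value of $C_{fb}$. We also obtain the sharp form when the two capacities are evaluated at different powers, which is the setting of Cover's conjecture. For $K=1$, inequality \eqref{eq:intro} follows in a few lines from the determinant inequalities in \cite{CP} and Minkowski's inequality, and we claim no novelty for it. To our knowledge, the inequality for $K\ge2$ and its sharpness for all $K$ are new.

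Our second result concerns the first question. When many senders share the same MIMO channel, we obtain the feedback sum capacity in closed form. The formula is a water-filling over eigenmodes and frequencies. Unlike the classical one, it generally cannot be attained by coding separately over the eigenmodes.

Few exact results are available for \eqref{eq:channel} with $K\ge2$, and those we know assume white noise. Ozarow \cite{Ozarow} found the capacity region for two scalar senders, and Jafar and Goldsmith \cite{Jafar} treated two senders when either the senders or the receiver have a single antenna. For $K$ scalar senders with equal powers, Kramer's Fourier code \cite{Kramer02} was shown to be optimal among linear codes in \cite{AWKJ}, and among all codes by Sula, Gastpar and Kramer \cite{SGK}. Kramer \cite{Kramer21} deduced that feedback gains at most a factor of about $1.54$ on that channel. The MIMO problem is listed as open in \cite{BSW}. Recent progress on colored noise \cite{FaySabag,SuXuHan}, which continues \cite{Kim10}, concerns $K=1$. We do not determine the capacity region for a fixed $K\ge3$, nor the sum capacity for a fixed $K\ge2$ and an arbitrary spectrum.

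Our converse is a dependence-balance argument in the sense of \cite{HW,KG,SGK}, with two new ingredients. First, we filter the output so that the predictable part of the noise acts as one more sender, which knows all the messages. Second, we prove a per-symbol inequality for arbitrary input distributions directly from the relation between mutual information and estimation error \cite{GSV}. Our codes are of Schalkwijk--Kailath type \cite{SK} and combine Kramer's Fourier modulation with Elia's control formulation \cite{Elia}.

Section \ref{sec:setting} fixes the model. Section \ref{sec:main} states and discusses the results, and Section \ref{sec:schemes} describes the codes. The theorems are derived in Section \ref{sec:derivation} from lemmas that are proved in Section \ref{sec:proofs}.

\section{The Setting and Preliminaries}\label{sec:setting}
\subsection{The setting}
A code of length $n$ produces $N=np$ real outputs, and \emph{all rates and powers are normalized by $N$}. Logarithms are natural. The messages $W_1,\dots,W_K$ are independent, and $W_k$ is uniform over $\lceil e^{NR_k}\rceil$ values. The input $\vx_{k,i}$ is a function of $W_k$ and $\vy^{i-d}$, where $d\ge1$ is the feedback delay. Unless stated otherwise, $d=1$. The power constraints are $\sum_{i=1}^n\E\|\vx_{k,i}\|^2\le NP_k$.

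A rate tuple is achievable if the average error probability can be made to vanish. The supremum of $\sum_kR_k$ over achievable tuples is the feedback sum capacity $C_{fb}(P)$, where $P=(P_1,\dots,P_K)$. For $\cS\subseteq\{1,\dots,K\}$ we write $R_\cS=\sum_{k\in\cS}R_k$.

The noise is a zero-mean Gaussian process, independent of the messages. Its covariance $\Sigma_Z$ over $n$ channel uses is nonsingular and otherwise arbitrary. Let $\bar\Lambda_k=I_n\otimes\Lambda_k$. For input covariances $\Pi_k$ over $n$ channel uses, put
\begin{align}
C_{\cS,n}(\Pi_1,\dots,\Pi_K)=\frac1{2N}\log\frac{\det\left(\Sigma_Z+\sum_{k\in\cS}\bar\Lambda_k\Pi_k\bar\Lambda_k^T\right)}{\det\Sigma_Z}.
\end{align}
Without feedback, the capacity region is described by the inequalities $R_\cS\le C_{\cS,n}$ with $\Tr\Pi_k\le NP_k$ \cite{PC,CV}. Accordingly, $C(P)$ denotes the limit inferior of the largest such value of $C_{\{1,\dots,K\},n}$.

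\subsection{Filters}
We write transfer functions in the unit delay $q$, so a causal stable rational filter has no poles in the closed unit disc. The $L^2$ norm on the unit circle is $\|\cdot\|$. The terms of the Fourier series of $G$ with positive powers of $q$ form $[G]_{>0}$, and $[G]_{\le0}=G-[G]_{>0}$.

An \emph{inner} function is a bounded analytic function on the disc whose boundary values have modulus one almost everywhere. The rational inner functions are the finite Blaschke products. If $\Psi$ is inner and $\Psi(0)=0$, then $\Psi$ preserves the uniform measure on the circle, so $\|G\circ\Psi\|=\|G\|$.

\section{Main Results and Discussion}\label{sec:main}
For $\alpha>0$ and $R>0$, define
\begin{align}
\kappa_K(R)=\frac{K(1-e^{-2R/K})}{1-e^{-2R}},\qquad
\psi(R)=\frac12\log\left(1+\frac{e^{2R}-1}{1+\kappa_K(R)/\alpha}\right),
\end{align}
and set $\psi(0)=0$. We will see that $\psi$ is convex and strictly increasing.

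\begin{theorem}[The largest feedback gain]\label{th:gain}
Fix $K\ge1$ and $\alpha>0$.
\begin{enumerate}
\item Every channel \eqref{eq:channel} satisfies $C(\alpha P)\ge\psi(C_{fb}(P))$. That is,
\begin{align}\label{eq:gain}
e^{2C_{fb}(P)}-1\le\left(1+\frac{\kappa_K(C_{fb}(P))}{\alpha}\right)\left(e^{2C(\alpha P)}-1\right).
\end{align}
\item For all $R,\epsilon>0$ there is a scalar channel with $\Lambda_k=1$, equal powers and stationary moving-average noise such that $C_{fb}(P)\ge R$ and $C(\alpha P)\le\psi(R)+\epsilon$.
\end{enumerate}
\end{theorem}

Think of $e^{2C}-1$ as an effective signal-to-noise ratio (SNR). Since $\kappa_1=1$, feedback at most doubles the effective SNR of a single sender, although by \cite{Kim2P} it can be worth more than doubling the power. In general, convexity of $\psi$ and the bound $\kappa_K(R)\le\min\{K,1+2R\}$ give
\begin{align}
C_{fb}(P)&\le(1+1/\alpha)\,C(\alpha P),\label{eq:c1}\\
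C_{fb}(P)&\le C(\alpha P)+\tfrac12\log(1+K/\alpha),\label{eq:c2}\\
C_{fb}(P)&\le C(P)+\tfrac12\log\left(2+2C_{fb}(P)\right).\label{eq:c3}
\end{align}
The first two are the asymptotes of $\psi$ at zero and at infinity. They contain \eqref{eq:classical} and the bounds of \cite{ChenYanagi}, and the second part of the theorem shows that none of their constants can be improved. The third is an additive bound that does not depend on $K$.

For example, suppose $C=1$ bit. The supremum of $C_{fb}$ is then about $1.40$, $1.54$ and $1.80$ bits for $K=1$, $K=2$ and $K\to\infty$. The bounds \eqref{eq:classical} give $1.5$, $1.79$ and $2$ bits.

The upper bound is a special case of an outer bound on the whole region. For $x>0$ and $y\ge0$, let
\begin{align}
\Phi(x,y)=\log\frac{e^x-1+y}{1-e^{-x}+y},
\end{align}
and set $\Phi(0,y)=0$. Then $\psi(R)=\frac12\Phi\big(2R,K(1-e^{-2R/K})/\alpha\big)$.

\begin{theorem}[Outer bound]\label{th:outer}
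If $(R_1,\dots,R_K)$ is achievable with feedback, then for each $n$ there are covariances $\Pi_k$ with $\Tr\Pi_k\le NP_k$ such that, for every nonempty $\cS$ and all $\alpha_k>0$,
\begin{align}
\liminf_{n\to\infty}C_{\cS,n}(\alpha_1\Pi_1,\dots,\alpha_K\Pi_K)\ge\frac12\Phi\left(2R_\cS,\sum_{k\in\cS}\frac{1-e^{-2R_k}}{\alpha_k}\right).
\end{align}
\end{theorem}
The proof allows $\bar\Lambda_k$ to be any block lower-triangular matrix, so it also covers intersymbol interference.

\subsection{Many senders}
Let $\Lambda_k=\Lambda\ne0$, and let each sender have power $P/K$, where $P>0$ is now the total power. Let the noise be stationary with a continuous positive definite spectrum $S(\omega)$. Denote the eigenvalues of $S^{-1/2}\Lambda\Lambda^TS^{-1/2}$ by $\gamma_1(\omega),\dots,\gamma_p(\omega)$, and write $\langle\cdot\rangle$ for the average over $\omega$ and over the $p$ eigenvalues. Define
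\begin{align}\label{eq:f}
f(R)=\min\left\{\big\langle2\gamma^{-1/2}\sinh I\big\rangle:\ I\ge0,\ \langle I\rangle=R\right\},
\end{align}
where $I=0$ wherever $\gamma=0$. The function $f$ is convex, with $f(0)=0$ and $f'(0)>0$. Hence $f(R)/\sqrt R$ increases strictly from $0$ to $\infty$, and
\begin{align}\label{eq:Rstar}
f(R^\star)=\sqrt{2PR^\star}
\end{align}
has a unique positive solution $R^\star$. Let $C_{fb}^{K,d}$ be the feedback sum capacity with $K$ senders and delay $d$.

\begin{theorem}[Feedback capacity with many senders]\label{th:many}
For every $d\ge1$,
\begin{align}
\liminf_{K\to\infty}C_{fb}^{K,d}\ge R^\star,\qquad\text{and}\qquad\lim_{d\to\infty}\sup_KC_{fb}^{K,d}=R^\star.
\end{align}
If the noise is white, then $\lim_{K\to\infty}C_{fb}^{K,d}=\sup_KC_{fb}^{K,d}=R^\star$ for every $d\ge1$.
\end{theorem}

The minimizer in \eqref{eq:f} satisfies $\gamma^{-1/2}\cosh I=\max\{\nu,\gamma^{-1/2}\}$ for some level $\nu$, so the water is poured over the noise \emph{amplitudes} $\gamma^{-1/2}$. In parametric form,
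\begin{align}
R^\star=\big\langle\arcosh\max\{1,\nu\sqrt\gamma\}\big\rangle,\qquad
P=\frac2{R^\star}\Big\langle\sqrt{(\nu^2-1/\gamma)^+}\Big\rangle^2.
\end{align}
For the scalar channel with unit white noise this reads $P=2\sinh^2(R^\star)/R^\star$, the many-user limit of \cite{SGK,Kramer21}.

\begin{remark}
A separate optimal code on each eigenmode needs power $\langle2\sinh^2(I)/(\gamma I)\rangle$ as $K\to\infty$. By the Cauchy--Schwarz inequality this is at least $\langle2\gamma^{-1/2}\sinh I\rangle^2/(2R)$. To reach $R^\star$, both $\gamma^{-1/2}\sinh(I)/I$ and $\gamma^{-1/2}\cosh I$ would have to be constant over the active modes. This happens only if all active modes have the same gain. In every other case, joint coding is strictly better.
\end{remark}

\begin{remark}
With colored noise and $d=1$, the senders can also take turns and reach the single-sender capacity of \cite{SKH}. We make no claim that $R^\star$ is optimal in that case.
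\end{remark}

\subsection{Auto-regressive moving-average (ARMA) noise}
For a fixed number of senders, the outer bound is attained by the following channels.
\begin{theorem}[ARMA noise]\label{th:arma}
Let $0<r<b<1$. Consider the scalar channel with $\Lambda_k=1$ and stationary noise
\begin{align}
z_i-rz_{i-2K}=w_i-bw_{i-2K},
\end{align}
where the $w_i$ are i.i.d.\ $N(0,1)$. If every sender has power $\dfrac{(1/r-b)^2}{K^2(1-r^{2/K})}$, then $C_{fb}=-\log r$.
\end{theorem}
This is one power level for each noise process. For $K=1$ the value agrees with the first-order ARMA formula of \cite{Kim10}.

\section{Coding Schemes}\label{sec:schemes}
Both schemes pair two real channel uses into one complex symbol. Sender $k$ keeps a complex state vector $\xi_{k,i}$, whose initial value is a message point in the unit ball. At each step the state is multiplied by a fixed matrix $A_k$ and shifted by a function of the outputs. After $n$ steps the receiver therefore knows $\xi_{k,n+1}-A_k^n\xi_{k,1}$.

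Suppose that $\E\|\xi_{k,n+1}\|^2$ is bounded uniformly in $n$ and in the message points. Take a maximal set of message points with $\|A_k^n(\xi-\xi')\|>2n$ for all distinct $\xi,\xi'$. Comparing volumes shows that it has at least $|\det A_k|^{2n}(2n)^{-2\dim\xi_k}$ elements. Decoding is correct whenever $\|\xi_{k,n+1}\|\le n$, and by Chebyshev's inequality this has probability tending to one. Sender $k$ thus achieves $\log|\det A_k|$ nats per real channel use.

It remains to check stability and to compute the steady-state powers. Transients do not matter, because the senders may idle for an arbitrarily small fraction of the time.

\subsection{A scheme for scalar channels with colored noise}
Fix $r\in(0,1)$, let $a_k=r^{1/K}e^{2\pi\ii k/K}$, and define
\begin{align}\label{eq:Fk}
F_k(w)=\frac{1-r^2}{K}\,\frac{w}{a_k-w},\qquad\Theta(w)=\frac{r-w^K}{1-rw^K}.
\end{align}
Partial fractions give $1+\sum_kF_k=r/\Theta$. With the feedback filters $F_k(q)$ and white noise, one obtains Kramer's code \cite{Kramer02}. We replace the delay $q$ by an all-pass filter $\Psi(q)$ and adapt the inputs to the noise.

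\begin{lemma}[Colored noise]\label{lem:scheme}
Let $\Psi$ be a finite Blaschke product with $\Psi(0)=0$. Let $H$ be a real rational function with $H(0)=1$ and no zeros or poles in the closed unit disc. On the scalar channel with $\Lambda_k=1$ and stationary noise of spectrum $|H(e^{2\ii\omega})|^2$, every sender achieves the rate $-\frac1K\log r$ with the powers
\begin{align}\label{eq:power}
P_k=r^{-2}\big\|[H\cdot(F_k\circ\Psi)]_{\le0}\big\|^2.
\end{align}
\end{lemma}

\subsection{A scheme for parallel channels}
Consider the memoryless modes $y_j=\sqrt{\gamma_j}\sum_kx_{k,j}+e_j$, with independent standard Gaussian noises $e_j$. Fix $T>0$ and integers $K_j\ge0$ with sum $K$, where $K_j=0$ if $\gamma_j=0$. Partition $\{1,\dots,K\}$ into sets of sizes $K_j$, and let $m_j(i)$ run cyclically through the $j$th set. For the modes with $K_j>0$, put
\begin{align}
a=e^{-T/K},\qquad I_j=\frac{K_j}{K}T,\qquad c_j^2=2\gamma_j^{-1/2}\sinh I_j,\qquad\mu_j=\frac{1-e^{-2I_j}}{c_j\sqrt{\gamma_j}}.
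\end{align}

\begin{algorithm}[h]
\caption{Scheme for parallel channels, at sender $k$}\label{alg:parallel}
\begin{algorithmic}
\State $\xi_k\gets$ the message point in the unit disc
\For{each complex symbol $i$}
\State $\omega_j\gets K^{-1/2}e^{2\pi\ii km_j(i)/K}$ for every mode with $K_j>0$
\State Send $c_j\omega_j\xi_k$ on mode $j$, and observe the outputs $y_j$
\State $\xi_k\gets a^{-1}\big(\xi_k-\sum_j\overline{\omega_j}\,\mu_jy_j\big)$
\EndFor
\end{algorithmic}
\end{algorithm}

Each mode is served by its own group of Fourier coefficients of $(\xi_1,\dots,\xi_K)$. The same state $\xi_k$ feeds all the modes, which is how correlation between senders created on one mode is spent on another.

\begin{lemma}[Parallel channels]\label{lem:parallel}
In Algorithm \ref{alg:parallel}, every sender achieves $T/K$ nats per use of the vector channel. The senders use equal powers, and their total per use is
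\begin{align}\label{eq:parpower}
\frac{\big(\sum_j2\gamma_j^{-1/2}\sinh I_j\big)^2}{K(1-e^{-2T/K})}.
\end{align}
\end{lemma}

\section{Proof of the Main Results}\label{sec:derivation}
The proof has three parts.

1. \textbf{A converse for every channel}: a per-symbol inequality, applied after a causal filter and averaged by convexity, gives Theorem \ref{th:outer} and the first part of Theorem \ref{th:gain}.

2. \textbf{The extremal noise}: we find a noise filter for which Lemma \ref{lem:scheme} meets the converse. This gives Theorem \ref{th:arma} and the second part of Theorem \ref{th:gain}.

3. \textbf{Many senders}: the same inequality matches Lemma \ref{lem:parallel} on parallel channels, and a block approximation gives Theorem \ref{th:many}.

\subsection{A converse for every channel}
\begin{lemma}[The per-symbol inequality]\label{lem:key}
Let $S_1,\dots,S_m$ be square-integrable real random variables with an arbitrary joint law, and let $Q$ be any random element. Let $S=\sum_kS_k$ and $Y=S+e$, where $e\sim N(0,1)$ is independent of $(S_1,\dots,S_m,Q)$. Then
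\begin{align}\label{eq:key}
2\sinh I(S;Y|Q)\le\sum_{k=1}^m\sqrt{\E[\Var(S_k|Q)]\left(1-e^{-2I(S_k;Y|Q)}\right)}.
\end{align}
\end{lemma}
The lemma says that a large output entropy requires large inputs, unless the output reveals much about the individual senders. A feedback code limits the latter, since sender $k$ has only $NR_k$ nats to reveal. In \cite{SGK}, Gaussian optimality in the dependence-balance bound was obtained by factorizing a concave envelope. Here \eqref{eq:key} holds directly, with the time-sharing variable included.

\begin{lemma}[Convexity]\label{lem:convex}
On $[0,\infty)^2$, the function $\Phi$ is continuous, convex, nondecreasing in $x$ and nonincreasing in $y$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:outer}]
Take a sequence of codes with vanishing error probability, and let $\Pi_k$ be the second-moment matrix of the inputs of sender $k$. Fix $\cS$ and the $\alpha_k$. List the outputs in temporal order as scalars $y_1,\dots,y_N$. Let $L$ be lower triangular with
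\begin{align}\label{eq:chol}
LL^T=\Sigma_Z+\sum_{k\in\cS}\alpha_k\bar\Lambda_k\Pi_k\bar\Lambda_k^T.
\end{align}
Put $s_k=L^{-1}\bar\Lambda_k\vx_k^n$ and $\tilde z=L^{-1}\vz^n$. Because $L^{-1}$ is causal, $s_{k,t}$ is a function of $(W_k,y^{t-1})$.

Write $\tilde z_t=s_{0,t}+\sigma_te_t$, where $s_{0,t}=\E[\tilde z_t|\tilde z^{t-1}]$ and $e_t\sim N(0,1)$ is the normalized innovation. The determinant and the diagonal of the covariance of $\tilde z$, together with \eqref{eq:chol}, give
\begin{align}\label{eq:two}
\frac1N\sum_{t=1}^N\log\sigma_t^{-2}=2C_{\cS,n}(\alpha_1\Pi_1,\dots,\alpha_K\Pi_K),\qquad
\E s_{0,t}^2+\sum_{k\in\cS}\alpha_k\E s_{k,t}^2=1-\sigma_t^2.
\end{align}

Let $Q_t=(W_{\cS^c},y^{t-1})$, $I_t=I(W_\cS;y_t|Q_t)$ and $I_{k,t}=I(W_k;y_t|Q_t)$. Given $Q_t$, the output $y_t$ is in one-to-one correspondence with
\begin{align*}
Y=\sigma_t^{-1}\Big(s_{0,t}+\sum_{k\in\cS}s_{k,t}\Big)+e_t.
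\end{align*}
All terms in the parentheses are functions of $(W_\cS,Q_t)$, since the messages and the past outputs determine the past noise. That pair is independent of $e_t$.

Apply Lemma \ref{lem:key} with $S_k=s_{k,t}/\sigma_t$ for $k\in\cS\cup\{0\}$. We have $I(S;Y|Q_t)=I_t$. By data processing, $I(S_0;Y|Q_t)\le I_t$ and $I(S_k;Y|Q_t)\le I_{k,t}$ for $k\in\cS$. The Cauchy--Schwarz inequality and \eqref{eq:two} then yield
\begin{align*}
4\sinh^2I_t\le(\sigma_t^{-2}-1)\left(1-e^{-2I_t}+D_t\right),\qquad D_t=\sum_{k\in\cS}\frac{1-e^{-2I_{k,t}}}{\alpha_k}.
\end{align*}
Since $4\sinh^2I+1-e^{-2I}=e^{2I}-1$, this is the same as $\log\sigma_t^{-2}\ge\Phi(2I_t,D_t)$.

Now average over $t$. By Fano's inequality, the average of $I_t$ is at least $R_\cS-o(1)$. By the chain rule, the average of $I_{k,t}$ is at most $H(W_k)/N=R_k+o(1)$. By concavity, the average of $D_t$ is therefore at most $\sum_{k\in\cS}(1-e^{-2R_k})/\alpha_k+o(1)$. Jensen's inequality, Lemma \ref{lem:convex} and \eqref{eq:two} finish the proof.
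\end{proof}

For the first part of Theorem \ref{th:gain}, take $\cS=\{1,\dots,K\}$ and $\alpha_k=\alpha$. If the sum rate is $R$, concavity gives $\sum_k(1-e^{-2R_k})\le K(1-e^{-2R/K})$. Hence $C(\alpha P)\ge\psi(R)$, and we let $R$ tend to $C_{fb}(P)$.

Lemma \ref{lem:convex} also shows that $\psi$ is convex. It vanishes only at zero, so it is strictly increasing. Its slope at zero is $\alpha/(1+\alpha)$, which gives \eqref{eq:c1}.

\subsection{The extremal noise}
Fix $R>0$ and $\alpha>0$, and define
\begin{align}\label{eq:params}
r=e^{-R},\qquad D=\frac{K(1-r^{2/K})}{\alpha},\qquad\beta=\frac{1-r^2}{1-r^2+D},\qquad b=r+\beta\Big(\frac1r-r\Big),\qquad G(w)=\frac{1-bw^K}{1-rw^K}.
\end{align}
Then $G(a_k)=1-\beta$ and $\|G\|^2=1+\beta^2(r^{-2}-1)$.

The function $(G-G(a_k))F_k$ is analytic on the closed disc and vanishes at zero. On the circle, $F_k(w)$ is a power series in $\bar w$. So for every finite Blaschke product $\Psi$ with $\Psi(0)=0$,
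\begin{align}\label{eq:proj}
[(G\circ\Psi)(F_k\circ\Psi)]_{\le0}=(1-\beta)\,F_k\circ\Psi.
\end{align}
Since $\|F_k\|^2=(1-r^2)^2/\big(K^2(1-r^{2/K})\big)$, the choice $H=G\circ\Psi$ in \eqref{eq:power} would give every sender the power
\begin{align}\label{eq:Pstar}
P^\ast=\frac{(1-\beta)^2(1/r-r)^2}{K^2(1-r^{2/K})}=\frac{(1/r-b)^2}{K^2(1-r^{2/K})}.
\end{align}
Using $(1-r^2)/D=\beta/(1-\beta)$, we find
\begin{align}\label{eq:match}
\alpha KP^\ast+\|G\|^2=1+(r^{-2}-1)\left(\beta^2+\beta(1-\beta)\right)=1+\beta(r^{-2}-1)=e^{2\psi(R)}.
\end{align}

For any $H$ as in Lemma \ref{lem:scheme}, the noise has variance $\|H\|^2$ and one-step prediction error $1$. Thus $\det\Sigma_Z\ge1$, and the arithmetic--geometric mean inequality gives
\begin{align}\label{eq:nofb}
C(\alpha P)\le\frac12\log\Big(\alpha\sum_kP_k+\|H\|^2\Big).
\end{align}

\begin{proof}[Proof of Theorem \ref{th:arma}]
Given $r$ and $b$, the number $\beta=r(b-r)/(1-r^2)$ lies in $(0,1)$. So there is an $\alpha>0$ for which \eqref{eq:params} holds with $R=-\log r$. As $b<1$, we may apply Lemma \ref{lem:scheme} with $\Psi(q)=q$ and $H=G$. By \eqref{eq:Pstar}, the sum rate $R$ is achievable with the stated powers. Conversely, the first part of Theorem \ref{th:gain}, \eqref{eq:nofb} and \eqref{eq:match} give $\psi(C_{fb})\le C(\alpha P)\le\psi(R)$. Hence $C_{fb}\le R$.
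\end{proof}

When $b>1$, the function $G$ has zeros in the unit disc and is not an admissible noise filter. This is always the case for $\alpha=1$. We choose $\Psi$ so that it avoids these zeros.

\begin{lemma}[Avoiding the zeros]\label{lem:cover}
For every $\delta>0$ there are a finite Blaschke product $\Psi$ with $\Psi(0)=0$ and a real polynomial $H$ with $H(0)=1$ and no zeros in the closed unit disc, such that $\|H-G\circ\Psi\|\le\delta$.
\end{lemma}

\begin{proof}[Proof of the second part of Theorem \ref{th:gain}]
Apply Lemma \ref{lem:scheme} with the pair from Lemma \ref{lem:cover}. The noise is a stationary moving average, and the sum rate is $R$. The projection $[\cdot]_{\le0}$ does not increase the norm, so \eqref{eq:proj} gives
\begin{align*}
\big|\sqrt{P_k}-\sqrt{P^\ast}\big|\le r^{-1}\delta\max_{|w|=1}|F_k(w)|.
\end{align*}
Also $\|H\|\le\|G\|+\delta$. Give every sender the largest of the powers $P_k$. By \eqref{eq:match} and \eqref{eq:nofb}, $C(\alpha P)\le\psi(R)+\epsilon$ once $\delta$ is small enough.
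\end{proof}

\subsection{Many senders}
We need two facts about block Toeplitz matrices. Let $T_n(V)$ be the block Toeplitz matrix with $n$ block rows and symbol $V$. For a continuous positive definite $V$, let $R^\star[V]$ be the solution of \eqref{eq:Rstar} for the noise spectrum $V$.

\begin{lemma}[Block approximation]\label{lem:block}
Let $V$ be a positive definite matrix trigonometric polynomial with real coefficients. There are matrices $B_\ell\succ0$ of size $\ell p$ such that $T_n(V)\preceq I_{n/\ell}\otimes B_\ell$ whenever $\ell$ divides $n$.

Consider the memoryless channel with matrix $I_\ell\otimes\Lambda$. As $\ell\to\infty$, its value of $R^\star$ tends to $R^\star[V]$ if the noise covariance is $B_\ell$, and to $R^\star[V^{-1}]$ if the noise covariance is $B_\ell^{-1}$. Moreover, $R^\star[\cdot]$ is continuous under uniform convergence.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:many}]
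\emph{White noise and $d=1$.} Whitening and a singular value decomposition reduce the channel to the parallel modes of Section \ref{sec:schemes}.

For the converse, take a sequence of codes with sum rate $R$ and vanishing error probability. Let $J$ be a uniformly distributed time index. Let $Q_j$ consist of $J$ and all scalar outputs that precede mode $j$ at time $J$. Put
\begin{align*}
I_j=I(W_1,\dots,W_K;y_{j,J}|Q_j),\qquad I_{kj}=I(W_k;y_{j,J}|Q_j),\qquad P_{kj}=\E x_{k,j,J}^2.
\end{align*}
If $\gamma_j=0$, then $I_j=0$. Otherwise, Lemma \ref{lem:key} and $1-e^{-x}\le x$ give
\begin{align*}
2\gamma_j^{-1/2}\sinh I_j\le\sum_k\sqrt{2P_{kj}I_{kj}}.
\end{align*}
We have $\sum_{j,k}P_{kj}\le pP$, $\sum_{j,k}I_{kj}\le pR+o(1)$ and $\sum_jI_j\ge pR-o(1)$. Summing over $j$ and using the Cauchy--Schwarz inequality, we obtain $f(R)\le\sqrt{2PR}$. Thus $R\le R^\star$ for every $K$. A longer delay cannot increase the capacity.

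For achievability, let $0<R<R^\star$ and $T=pR$. Choose the $K_j$ so that $K_jT/K$ converges to the minimizer in \eqref{eq:f} as $K\to\infty$. After division by $p$, the power \eqref{eq:parpower} tends to $f(R)^2/(2R)$, which is less than $P$.

\emph{Achievability in general.} Choose a trigonometric polynomial $V\succeq S$ that is uniformly close to $S$, and a large $\ell\ge d$. Design the scheme for the block-memoryless channel with noise covariance $B_\ell$. Interleave two copies of it, so that the outputs of each complex symbol are fed back before that copy sends its next symbol.

By Lemma \ref{lem:block}, the true noise covariance is dominated by $I\otimes B_\ell$. The scheme is linear, so the second moments of its states and inputs are no larger than under the design noise. Its analysis uses only these moments. Letting $K\to\infty$, then $\ell\to\infty$, then $V\to S$ proves the first claim.

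\emph{Converse for long delay.} Choose a trigonometric polynomial $V\succeq S^{-1}$ that is uniformly close to $S^{-1}$. Pad the code so that $d$ divides $n$. The inverse of a principal submatrix of a positive definite operator is dominated by the same submatrix of the inverse. Hence
\begin{align*}
\Sigma_Z^{-1}=T_n(S)^{-1}\preceq T_n(S^{-1})\preceq I_{n/d}\otimes B_d.
\end{align*}
We may therefore write the noise as $\vz'+\vz''$, with independent terms, where $\vz'$ is i.i.d.\ over blocks of length $d$ with covariance $B_d^{-1}$.

With delay $d$, the inputs in a block depend only on the messages and the outputs of earlier blocks. So the white-noise converse applies to the blocks, once all of $\vz''$ is included in every $Q_j$. The bounds on $\sum_jI_j$ and $\sum_{j,k}I_{kj}$ still hold, because $\vz''$ is independent of the messages. By Lemma \ref{lem:block}, $\limsup_{d\to\infty}\sup_KC_{fb}^{K,d}\le R^\star[V^{-1}]$. Letting $V\to S^{-1}$ completes the proof.
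\end{proof}

\section{Proof of Technical Lemmas}\label{sec:proofs}
\begin{proof}[Proof of Lemma \ref{lem:scheme}]
The odd and even noise samples are independent, and each has spectral factor $H$. They form a complex noise $z=He$, where we define $e=H^{-1}z$ with zero initial conditions. The sequence $e$ is white up to an exponentially decaying transient. We first construct a code for the virtual channel $y=\sum_ks_k+e$.

The function $F_k\circ\Psi$ vanishes at zero and is finite at infinity. Its poles are the solutions of $\Psi=a_k$. These are the zeros of the Blaschke product $(\Psi-a_k)/(1-\bar a_k\Psi)$, so their moduli have product $|a_k|=r^{1/K}$. Take a minimal realization $F_k\circ\Psi=qC_k(I-qA_k)^{-1}B_k$. Then $|\det A_k|=r^{-1/K}$. Sender $k$ runs
\begin{align*}
\xi_{k,i+1}=A_k\xi_{k,i}+B_ky_i,\qquad s_{k,i}=-C_k\xi_{k,i}.
\end{align*}

Let $\theta=\Theta\circ\Psi$. If $A_{cl}$ is the closed-loop matrix of the joint state, then
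\begin{align*}
\det(I-qA_{cl})=\prod_k\det(I-qA_k)\cdot\Big(1+\sum_kF_k\circ\Psi\Big)=\prod_k\det(I-qA_k)\cdot\frac r\theta.
\end{align*}
The zeros of the product are exactly the zeros of $\theta$, with multiplicity. The right side therefore has no zeros in the closed disc, and the loop is stable. Its steady-state output is $y=(\theta/r)e$.

On the actual channel, sender $k$ transmits $x_k=Hs_k+G_ky$, where $G_k=[H\cdot(F_k\circ\Psi)]_{>0}$ is stable and strictly causal. The actual output is then $(H+\sum_kG_k)y$. This filter has constant term $1$, so every terminal recovers $y$ causally. The transfer function from $e$ to $x_k$ is $-[H\cdot(F_k\circ\Psi)]_{\le0}\,\theta/r$. Since $|\theta|=1$ on the circle, the power per real use is \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:parallel}]
Let $\hat\xi_m=K^{-1/2}\sum_ke^{2\pi\ii km/K}\xi_k$. Mode $j$ outputs $y_j=\sqrt{\gamma_j}c_j\hat\xi_m+e_j$ with $m=m_j(i)$. This coefficient is replaced by $a^{-1}(e^{-2I_j}\hat\xi_m-\mu_je_j)$. Every coefficient not in use is multiplied by $a^{-1}$.

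Over one cycle of $K_j$ steps, a coefficient in the $j$th set becomes $e^{-I_j}\hat\xi_m-e^{I_j}\mu_je_j$. The recursion is stable. In units of the noise variance, the steady-state variance just before a use is
\begin{align*}
\lambda_j=\frac{e^{2I_j}\mu_j^2}{1-e^{-2I_j}}=\gamma_j^{-1/2}e^{I_j}.
\end{align*}
At any time, the variances in the $j$th set are $\lambda_ja^{2l}$ for $l=0,\dots,K_j-1$. Their sum is $c_j^2/(1-a^2)$.

Different coefficients are driven by different noise samples, so they are uncorrelated in steady state. Each $\xi_k$ thus has variance $\sum_jc_j^2/(K(1-a^2))$. Sender $k$ uses $\sum_jc_j^2/K$ times this variance as power, which gives \eqref{eq:parpower}. The rate follows from $A_k=a^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $Y_t=tS+B_t$ for $t\in[0,1]$, where $B$ is an independent standard Brownian motion. Let $\mathcal F_t$ be generated by $Q$ and $(Y_u)_{u\le t}$. Write $\tilde S=S-\E[S|\mathcal F_t]$ and $\tilde S_k=S_k-\E[S_k|\mathcal F_t]$, and put
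\begin{align*}
\mathrm{mmse}(t)=\E\tilde S^2,\qquad v_k(t)=\E\tilde S_k^2,\qquad c_k(t)=\E[\tilde S_k\tilde S].
\end{align*}
Then $\mathrm{mmse}=\sum_kc_k$. Abbreviate $I=I(S;Y|Q)$ and $I_k=I(S_k;Y|Q)$. We may assume $I>0$.

\emph{Step 1: the errors decay.} For $h>0$, the variable $h\tilde S+B_{t+h}-B_t$ is $\mathcal F_{t+h}$-measurable. Regressing $\tilde S_k$ and $\tilde S$ linearly on it gives
\begin{align}\label{eq:decay}
v_k(t+h)\le v_k(t)-\frac{h\,c_k(t)^2}{1+h\,\mathrm{mmse}(t)},\qquad\frac1{\mathrm{mmse}(t+h)}\ge\frac1{\mathrm{mmse}(t)}+h.
\end{align}
Thus $v_k$ is nonincreasing, with $v_k'\le-c_k^2$ almost everywhere. Hence $v_k(t)\le v_k(0)-\int_0^tc_k^2$.

\emph{Step 2: each sender.} For any square-integrable input, the mutual information at SNR $1$ is half the integral of the minimum mean-square error over the SNRs in $[0,1]$ \cite{GSV}. Conditioning on $Q$ gives $2I=\int_0^1\mathrm{mmse}$. We also have $I_k=I-I(S;Y|S_k,Q)$. Applying the same formula conditionally on $(S_k,Q)$ yields
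\begin{align*}
2I_k=\int_0^1\E\big[\big(\E[\tilde S|\mathcal F_t,S_k]\big)^2\big]dt\ge\int_0^1\frac{c_k(t)^2}{v_k(t)}dt.
\end{align*}
The inequality is Cauchy--Schwarz, with $0/0$ read as $0$. If $v_k(0)>0$, Step 1 bounds the last integral below by $-\log\big(1-\int_0^1c_k^2/v_k(0)\big)$. If $v_k(0)=0$, then $c_k=0$. In both cases,
\begin{align}\label{eq:ck}
\int_0^1c_k^2\le v_k(0)\left(1-e^{-2I_k}\right).
\end{align}

\emph{Step 3: the sum.} Let $g(t)=1/(t+\tau)$ with $\tau=1/(e^{2I}-1)$. Then $\int_0^1g=2I=\int_0^1\mathrm{mmse}$. By \eqref{eq:decay}, $1/\mathrm{mmse}-1/g$ is nondecreasing. So there is a $t_0$ such that $\mathrm{mmse}\ge g$ before $t_0$ and $\mathrm{mmse}\le g$ after it, which is the single-crossing property of \cite{GWSV}. Since $g$ decreases,
\begin{align*}
\int_0^1g\,(\mathrm{mmse}-g)\ge g(t_0)\int_0^1(\mathrm{mmse}-g)=0.
\end{align*}
It follows that
\begin{align*}
\int_0^1\mathrm{mmse}^2\ge\int_0^1g^2=\frac1{\tau(1+\tau)}=4\sinh^2I.
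\end{align*}
The triangle inequality in $L^2[0,1]$, applied to $\mathrm{mmse}=\sum_kc_k$, and \eqref{eq:ck} now give \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
For $x>0$, put $t=e^x$, $A=t-1+y$ and $B=1-1/t+y$. Then $A-B=(t-1)^2/t>0$. So $\Phi_y=1/A-1/B<0$ and $\Phi_{yy}=1/B^2-1/A^2>0$. The determinant of the Hessian is
\begin{align*}
\Big(\frac tA+\frac1{tB}\Big)\Big(\frac1{B^2}-\frac1{A^2}\Big)-\frac{(t-1/t)^2}{A^2B^2}=\frac{(A-B)(A-tB)^2}{tA^3B^3}\ge0.
\end{align*}
Hence $\Phi$ is convex for $x>0$. Since $0\le\Phi(x,y)\le\Phi(x,0)=x$, it is continuous and convex on the closed quadrant. Finally, a nonnegative convex function of $x$ that vanishes at $x=0$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Let $\mathcal Z$ be the set of zeros of $G$ in the open unit disc $\mathbb D$. It is finite, symmetric under conjugation, and does not contain $0$. Let $\Psi_0:\mathbb D\to\mathbb D\setminus\mathcal Z$ be the universal covering map with $\Psi_0(0)=0$ and $\Psi_0'(0)>0$. By its uniqueness, it has real Taylor coefficients.

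The map $\Psi_0$ is inner. Indeed, a radial limit cannot lie in $\mathbb D\setminus\mathcal Z$, since the radius would then converge inside a sheet over an evenly covered neighborhood of that limit. Nor can a nonconstant bounded analytic function have the same radial limit on a set of positive measure. So almost all radial limits lie on the unit circle.

The function $G\circ\Psi_0$ is bounded, has no zeros in $\mathbb D$ and equals $1$ at zero. As $\rho\uparrow1$, its dilations $G(\Psi_0(\rho q))$ converge to it in $L^2$. Each dilation is analytic and zero-free near the closed disc, so its Taylor polynomials of high degree have no zeros there. One of these is an admissible $H$ with $\|H-G\circ\Psi_0\|\le\delta/2$.

By Carath\'eodory's theorem \cite[Ch.~I]{Garnett}, for every $m$ there is a finite Blaschke product with the same first $m$ Taylor coefficients as $\Psi_0$. These products converge weakly to $\Psi_0$ in $L^2$, and hence in norm, because all the norms equal one. Since $G$ is Lipschitz on the closed disc, one of them satisfies $\|G\circ\Psi-G\circ\Psi_0\|\le\delta/2$.
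\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Let $V$ have degree $m$. Let $J_\ell$ be the projection onto the first $m$ and the last $m$ time indices of a block of length $\ell$. The difference $T_n(V)-I\otimes T_\ell(V)$ is supported on these indices, and its norm is at most $c=2\max_\omega\|V(\omega)\|_2$. So $B_\ell=T_\ell(V)+cJ_\ell$ has the first property.

We use two standard facts for a continuous Hermitian symbol $U$ \cite{Gutierrez}. First, the empirical eigenvalue distribution of $T_\ell(U)$ converges weakly to the distribution of the eigenvalues of $U(\omega)$. Second, if $U\succ0$, then $T_\ell(U)^{-1}-T_\ell(U^{-1})$ is bounded and has squared Frobenius norm $o(\ell)$. Bounded perturbations of this size, such as those of bounded rank, do not change the limiting distribution.

It follows that the eigenvalue distributions of $(I\otimes\Lambda)^TB_\ell^{\mp1}(I\otimes\Lambda)$ converge to those of $\Lambda^TV^{\mp1}\Lambda$, with uniformly bounded supports. The nonzero eigenvalues of these matrices are the nonzero gains $\gamma$ of the corresponding channels.

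The convex conjugate of $f$ at the point $2\nu$ is $\langle\chi_\nu(\gamma)\rangle$, where
\begin{align*}
\chi_\nu(\gamma)=\sup_{I\ge0}\big(2\nu I-2\gamma^{-1/2}\sinh I\big).
\end{align*}
This function is continuous in $\gamma\ge0$ and vanishes near zero. The conjugates are thus finite convex functions that converge pointwise, and so $f(R)$ converges for every $R>0$. Since $f(R)/\sqrt R$ is strictly increasing, the solution of \eqref{eq:Rstar} converges too. The same argument gives the continuity of $R^\star[\cdot]$.
\end{proof}

\section{Conclusions and Future Work}
We determined the largest gain that feedback can bring to a Gaussian multiple-access channel, as a function of the rate and the number of senders. We also found the feedback sum capacity in the many-user limit, for white noise or long delay, and for a family of ARMA channels. In \eqref{eq:gain} with $\alpha=1$, the factor $1+\kappa_K$ has two sources. The term $\kappa_K$ comes from the senders, and it exceeds one because their inputs can add coherently. The term $1$ comes from the predictable part of the noise, which feedback lets the senders align with their own signals.

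Two problems remain open.

\subsubsection{Colored noise without delay}
With many senders and $d=1$, both the rate $R^\star$ and the single-sender capacity of \cite{SKH} are achievable. It is not known how best to combine them for a general spectrum, or whether the answer is again a convex program.

\subsubsection{A fixed number of senders}
On parallel channels, the power \eqref{eq:parpower} exceeds the converse by the factor $(2T/K)/(1-e^{-2T/K})$, apart from the rounding of the $K_j$. Closing this gap for finite $K$, and treating senders with different channel matrices, may require constraints beyond dependence balance.

\end{document}
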